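\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\OPTon}{\mathsf{OPT}_{\mathrm{on}}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\calX}{\mathcal{X}}

\title{A Square-Root Law for Allocation under\\ Return-on-Spend Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how well welfare can be approximated when items are allocated to buyers with \emph{return-on-spend constraints}. Suppose that each buyer's costs vary by a factor of at most $K$, and that the constraints may be exceeded by a factor of $1+\eps$. Then the best polynomial-time ratio is $\Theta(\sqrt{\min\{K,1/\eps\}})$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. This holds offline, and it holds online, against the optimal online algorithm, for arbitrary independent arrival distributions. Previously, constant ratios were known for $K=1$, offline or with i.i.d.\ arrivals. For general costs, the offline ratio was known to lie between $\tilde\Omega(1/\sqrt\eps)$ and $O(1/\eps)$.

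Our online algorithm rests on a coupling that lets every buyer run its own policy on a private, simulated arrival sequence. The coupling is not specific to return-on-spend constraints. For example, given oracles for single-buyer problems, it yields a constant approximation of the optimal online allocation of arriving items to subadditive buyers.
\end{abstract}

\section{Introduction}

Many markets must distribute goods while promising each participant that what it receives is worth what it costs. In online advertising this promise is called a \emph{return-on-spend} (RoS) constraint. If item $i$ has value $v_{ij}$ and cost $c_{ij}$ for buyer $j$, then the set $S_j$ given to $j$ must satisfy
\begin{equation}\label{eq:ros}
\sum_{i\in S_j}c_{ij}\;\le\;\sum_{i\in S_j}v_{ij}.
\end{equation}
The goal is to maximize the total value of the allocation. Constraint~\eqref{eq:ros} creates complementarities: an expensive item may be acceptable only together with many cheap ones, all of which other buyers also want.

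Bhawalkar, Feng, Gupta, Mehta, Wajc and Wang~\cite{BFG} introduced this problem under the name GenAVA. They gave constant approximations for \emph{average-value allocation} (AVA), the case in which a buyer has the same cost for every item. Their online result assumes i.i.d.\ arrivals. For general costs they proved $n^{1-\gamma}$-hardness with $n$ buyers, for every $\gamma>0$. When~\eqref{eq:ros} may be exceeded by a factor of $1+\eps$, they left a quadratic gap: a ratio of $O(1/\eps)$, and hardness of $\tilde\Omega(1/\sqrt\eps)$ under the Unique Games Conjecture.

Actual costs are neither identical nor unboundedly different, targets usually carry some tolerance, and traffic changes over time. We therefore ask: \emph{what is the approximability of welfare under RoS constraints, as a function of the spread of the costs and of the tolerance, both offline and online?}

\subsection{Our Results and Techniques}

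Let $K$ bound the ratio between any two costs of the same buyer. Let $\eps\in[0,1]$ be the \emph{slack}: the algorithm may exceed~\eqref{eq:ros} by a factor of $1+\eps$, while the benchmark may not. We allow $K=\infty$ or $\eps=0$, but not both. The answer depends on the single parameter
\[
\Lambda:=\min\{K,\,1/\eps\}.
\]
We begin with the lower bound.

\begin{theorem}[Hardness]\label{thm:hard}
There are absolute constants $c,C>0$ such that the following hold.
\begin{enumerate}[label=(\alph*),nosep]
\item Fix $K$ and $\eps$ with $\Lambda\ge C$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, there is no polynomial-time $c\sqrt\Lambda$-approximation of the offline optimum, or online approximation of the optimal online algorithm within this factor.
\item Fix $0<\eps\le c$ and let $K=\infty$. It is NP-hard to achieve the ratio $1/\sqrt{8\eps}-C$ offline. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, this ratio is also unachievable against the optimal online algorithm, even with i.i.d.\ arrivals.
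\end{enumerate}
\end{theorem}

Our algorithms match this bound. Throughout, $\eta>0$ is an arbitrarily small constant.

\begin{theorem}[Offline GenAVA]\label{thm:offline}
There is a randomized polynomial-time algorithm for GenAVA with approximation ratio $(1+\eta)(\sqrt{\Lambda/2}+4)$.
\end{theorem}

With general costs and $\eps\to0$, the leading constants in Theorems~\ref{thm:hard}(b) and~\ref{thm:offline} differ by a factor of $2$. Our main result is that the same order of approximation is possible online.

\begin{theorem}[Online GenAVA]\label{thm:online}
Suppose items are drawn independently from known, not necessarily identical, distributions. There is a randomized polynomial-time online algorithm that approximates the optimal (computationally unbounded) online algorithm within a factor of $(1+\eta)(\sqrt\Lambda+7)$.
\end{theorem}

The case $K=1$, $\eps=0$ gives an $(8+\eta)$-approximation for AVA with arbitrary independent arrivals, where~\cite{BFG} obtain $57$ with i.i.d.\ arrivals. The choice of benchmark matters: against the ex-post optimum, every online algorithm loses $\Omega(\Lambda)$, even on two i.i.d.\ items (Appendix~\ref{sec:expost}).

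\paragraph{Why a square root.} Split the value of a fractional solution into a part $P$, from items worth at least their cost, and the remainder $N$. A greedy algorithm collects $P$. To collect some of $N$, activate each buyer with probability $\lambda$. An active buyer loses each item it requests with probability about $\lambda$, and these losses may make other items unaffordable. Our \emph{Funding Lemma} shows that the damage can be charged to $P$ at rate $\Lambda$, however the losses are correlated, and that the repair can be made online. Activation therefore gains about $\lambda N-\lambda^2\Lambda P$. For $\lambda\approx1/\sqrt\Lambda$, greedy pays for the second term.

\paragraph{Online algorithms.} With general costs, an item may need many others to pay for it, so the bundles of~\cite{BFG}, each built around one profitable item, no longer describe good solutions. We instead use an LP whose variables are entire single-buyer \emph{policies}. The obstacle to rounding it is that policies which watch the same arrivals can be highly correlated. Our \emph{Decoupling Lemma} removes this correlation. Each buyer runs its policy on its own independent arrival sequence, and these sequences are generated online so that the buyer who wins a round has seen exactly the item that really arrived.

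\subsubsection{Generalizations}

Any constant number of budgets per buyer can be added, at a constant loss in the ratio and a $1+\eta$ violation of the budgets (\S\ref{sec:budgets}). More broadly, decoupling reduces online allocation of arriving items from many buyers to one. It needs a \emph{policy demand oracle}, which returns a single buyer's best online policy under given prices. For deterministic arrivals this is the usual demand oracle. For RoS buyers we implement an approximate one in polynomial time. For general valuations we assume it.

\begin{theorem}[General valuations]\label{thm:general}
Suppose $T$ items are drawn independently from known distributions, and buyers have monotone valuations with policy demand oracles. The optimal online allocation can be approximated online, in polynomial time, within a factor of
\begin{enumerate}[label=(\alph*),nosep]
\item $4+\eta$ for subadditive valuations;
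\item $O(k)$ for valuations with complements of size at most $k$ (the class MPH-$k$);
\item $O(\sqrt T)$ for arbitrary valuations.
\end{enumerate}
\end{theorem}

Up to constants, these are the ratios known offline~\cite{Fei09,FFI,DNS}.

\subsection{Related Work}

\paragraph{RoS constraints.} Much work studies bidding and equilibria when costs are set by auctions~\cite{ABM,AGPS}. Another line bounds the regret of a single buyer with an RoS or average-cost constraint~\cite{FPW,ACSZ}. We follow~\cite{BFG}, where costs are exogenous and many buyers compete. We use their classification of edges, and the greedy step in our algorithms is a version of their $O(1/\eps)$-approximation.

\paragraph{Approximating the optimum online algorithm.} This benchmark has been studied for matching~\cite{PPSW,BDM,BDPSW}, and for combinatorial allocation in which the buyers, rather than the items, arrive online~\cite{STW}. Relaxations that couple single-agent policies only in expectation are classical~\cite{Whi,AM}. Keeping the states of offline agents independent by simulating arrivals appears in the independent discarding of~\cite{BDM,BDPSW}, and in the virtual resource states of Hu and Wu~\cite{HW} for bookings of consecutive stays. The Decoupling Lemma continues this line, allowing arbitrary policies, type distributions and priority rules. For subadditive buyers we combine it with the recursive scores of MacRury et al.~\cite{MNP}, which build on~\cite{Fei09,CC}.

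\paragraph{Hardness of packing.} Our lower bounds come from Feige's coverage construction~\cite{Fei98,FLT} and from the hardness of $k$-set packing due to Lee, Svensson and Thiery~\cite{LST}. Davies, Guruswami and Ren~\cite{DGR} study the related problem of packing almost disjoint sets.

\subsection{Problem Formulation}

There are $n$ buyers and $T$ items. Item $t$ has a \emph{type} in a finite set $I_t$. The sets $I_t$ are disjoint, and $I$ is their union. Type $i\in I_t$ occurs with probability $q_i>0$, independently across rounds, and has values $v_{ij}\ge0$ and costs $c_{ij}\ge0$. All these numbers are rational and given explicitly. Buyers' RoS targets are absorbed into the costs.

A pair $(i,j)$ with $v_{ij}>0$ is an \emph{edge}, and items are allocated only along edges. It is a \emph{$P$-edge} if $v_{ij}\ge c_{ij}$, and an \emph{$N$-edge} otherwise. The instance has \emph{spread} at most $K$ if $c_{ij}\le Kc_{i'j}$ for any two edges at the same buyer. A set $S$ is \emph{$\eps$-feasible} for $j$ if $\sum_{i\in S}c_{ij}\le(1+\eps)\sum_{i\in S}v_{ij}$. It is \emph{feasible} if this holds with $\eps=0$.

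In the offline problem each $I_t$ is a singleton, and $\OPT$ is the value of the best feasible allocation. In the online problem each item is allocated or discarded irrevocably on arrival. As in~\cite{BFG}, the constraints must hold after every round, with probability one. We write $\OPTon$ for the best expected value of an online algorithm that is always feasible. Our algorithms are always $\eps$-feasible, and an $\alpha$-approximation has expected value at least $1/\alpha$ times its benchmark.

Running times are expected, and are polynomial in the input size and $1/\eta$. Since $\Lambda$ can be replaced by any upper bound on it, we treat the square roots in our algorithms as rational.

\subsection{Paper Outline}

We prove the Funding Lemma in \S\ref{sec:structure} and use it for the offline problem in \S\ref{sec:offline}. In \S\ref{sec:online} we prove the Decoupling Lemma, Theorem~\ref{thm:online} and the extensions. Appendix~\ref{sec:expost} treats the ex-post optimum, Appendix~\ref{sec:hard} proves hardness, and Appendix~\ref{sec:solve} shows how to solve our LPs.

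\section{The Structure of Feasible Allocations}\label{sec:structure}

Fix a buyer and drop its index. Call a type a \emph{$P$-type} or an \emph{$N$-type} according to its edge to this buyer. Let $P(S)$ and $N(S)$ be the total values of the two kinds in $S$. Suppose the buyer requests a sequence $S$, but wins only a subset $R$. The next lemma says what it should keep.

\begin{lemma}[Funding Lemma]\label{lem:fund}
Let $S$ be a sequence of types, all of whose prefixes are feasible. There is an efficient rule mapping each $R\subseteq S$ to a set $F(R)\subseteq R$, with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item Whether $i\in F(R)$ depends only on the prefix of $S$ ending at $i$ and on its intersection with $R$.
\item $F(R)$ contains all $P$-types of $R$, and its intersection with any prefix of $S$ is $\eps$-feasible.
\item If $R$ is random, and $\Pr[i\notin R]\le\delta$ for each $i\in S$, then
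\[
\E[N(F(R))]\ge(1-2\delta)\,N(S)-\delta\Lambda\,P(S).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give each $P$-type $p\in S$ an interval of length $e_p=v_p-c_p$, and place these intervals consecutively on the half-line, in the order of $S$, starting at $0$. Do the same for the $N$-types $i\in S$, with lengths $d_i=c_i-v_i$, again starting at $0$. Let $f_{pi}$ be the length of the intersection of the intervals of $p$ and $i$. The prefix ending at $i$ is feasible, so the interval of $i$ is covered by intervals of earlier $P$-types. Hence $f_{pi}>0$ only if $p$ precedes $i$, and
\[
\sum_pf_{pi}=d_i,\qquad\sum_if_{pi}\le e_p.
\]
Call $i$ \emph{underfunded} if $\sum_{p\notin R}f_{pi}>\eps v_i$. Let $F(R)$ be $R$ without its underfunded $N$-types. Property (a) is immediate.

For (b), every $N$-type that we keep satisfies $d_i\le\sum_{p\in R}f_{pi}+\eps v_i$. Sum this over a prefix. The total deficit $\sum d_i$ kept in the prefix is at most the total excess $\sum e_p$ kept in it, plus $\eps$ times the value kept in it. This is $\eps$-feasibility.

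For (c), the $N$-types outside $R$ have expected value at most $\delta N(S)$. We bound the expected value $U$ of the underfunded types in two ways. If $\eps>0$, Markov's inequality shows that $i$ is underfunded with probability at most $\delta d_i/(\eps v_i)$. So
\[
U\le\frac\delta\eps\sum_id_i\le\frac\delta\eps\sum_pe_p\le\frac\delta\eps\,P(S).
\]
If $K<\infty$, let $\deg(i)$ be the number of $p$ with $f_{pi}>0$. Type $i$ is underfunded only if one of these is lost, which has probability at most $\delta\deg(i)$. All but the last of these $p$ have their right endpoint in the interior of the interval of $i$, and each $p$ has this property for at most one $i$. Moreover $v_i<c_i\le Kc_p\le Kv_p$. Therefore
\[
U\le\delta\sum_iv_i\deg(i)\le\delta\big(N(S)+K\,P(S)\big).
\]
In either case $U\le\delta N(S)+\delta\Lambda P(S)$, and (c) follows.
\end{proof}

\section{An Offline Algorithm via Relax-and-Round}\label{sec:offline}

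We use the configuration LP, which has a variable $z_{jS}\ge0$ for each buyer $j$ and each set $S$ feasible for $j$:
\begin{align}
\max\quad&\sum_{j,S}z_{jS}\sum_{i\in S}v_{ij}\tag{Config-LP}\label{lp:config}\\
\text{s.t.}\quad&\sum_Sz_{jS}\le1&&\forall j\notag\\
&\sum_j\sum_{S\ni i}z_{jS}\le1&&\forall i.\notag
\end{align}
Its value is at least $\OPT$. By Lemma~\ref{lem:solve}, we can compute a solution of polynomial support within a factor $1+\eta$ of optimal.

\begin{algorithm}[ht]
\caption{Offline rounding with activation probability $\lambda$}\label{alg:offline}
\begin{algorithmic}[1]
\State Compute a near-optimal solution $z$ of \eqref{lp:config}.
\State Independently for each $j$, let $S_j=S$ with probability $\lambda z_{jS}$, and $S_j=\emptyset$ otherwise.
\State Order the buyers uniformly at random. Let $R_j$ be the items of $S_j$ that lie in no earlier $S_k$.
\State List each $S_j$ with its $P$-edges first, and allocate $F(R_j)$ to $j$.\label{line:fund}
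\State Allocate each item outside $\bigcup_jS_j$ along its most valuable $P$-edge, if it has one.\label{line:greedy}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
When a feasible set is listed with its $P$-edges first, all its prefixes are feasible. So Lemma~\ref{lem:fund} applies in Line~\ref{line:fund}. Adding $P$-edges preserves $\eps$-feasibility, so the output is $\eps$-feasible.

Write the value of $z$ as $P+N$, the contributions of $P$-edges and of $N$-edges. Let $g_i$ be the largest value of a $P$-edge of $i$, or $0$ if there is none. The item constraints give $P\le\sum_ig_i$. They also show that each item lies in $\bigcup_jS_j$ with probability at most $\lambda$. Thus Line~\ref{line:greedy} earns at least $(1-\lambda)P$ in expectation.

Now condition on $S_j$. Each other buyer precedes $j$ with probability $1/2$, independently of the sets. Hence each $i\in S_j$ is lost with probability at most $\delta:=\lambda/2$. By Lemma~\ref{lem:fund}, Line~\ref{line:fund} earns at least $\lambda\big[(1-\delta)P+(1-2\delta)N-\delta\Lambda P\big]$. In total,
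\begin{equation}\label{eq:key}
\E[\ALG]\ge\big(1-\lambda\delta(1+\Lambda)\big)P+\lambda(1-2\delta)N.
\end{equation}
Take $u=\sqrt{\Lambda/2}$ and $\lambda=1/(u+2)$. The coefficient of $P$ is $\lambda^2(4u+7/2)$, and that of $N$ is $\lambda^2(u+1)$. The ratio to $P+N$ is therefore at most $(u+2)^2/(u+1)\le u+4$.
\end{proof}

\section{Online Algorithms: Approximating the Online Optimum}\label{sec:online}

A \emph{policy} $\pi$ for buyer $j$ is a deterministic rule that, given the types in rounds $1,\dots,t-1$, chooses an \emph{acceptance set} $A_t\subseteq I_t$ of types adjacent to $j$. It \emph{requests} the type of round $t$ if this type lies in $A_t$. The policy is \emph{feasible} if, on every type sequence, all prefixes of its sequence of requests are feasible. Let $V_j(\pi)$ be the expected value of its requests. For $i\in I_t$, let $a_i(\pi)=\Pr[i\in A_t]$. Our LP has a variable $z_{j\pi}\ge0$ for each buyer $j$ and each feasible policy $\pi$ for $j$:
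\begin{align}
\max\quad&\sum_{j,\pi}V_j(\pi)\,z_{j\pi}\tag{Policy-LP}\label{lp:policy}\\
\text{s.t.}\quad&\sum_\pi z_{j\pi}\le1&&\forall j\notag\\
&\sum_{j,\pi}a_i(\pi)\,z_{j\pi}\le1&&\forall i\in I.\notag
\end{align}

\begin{lemma}\label{lem:relax}
The value of \eqref{lp:policy} is at least $\OPTon$.
\end{lemma}

\begin{proof}
By averaging, some optimal online algorithm is deterministic. Let $\pi_j$ be the policy that, after each history, accepts the types which this algorithm would give to $j$. Each $\pi_j$ is feasible, and $\sum_jV_j(\pi_j)=\OPTon$. After any history, the acceptance sets of these policies are disjoint. So $\sum_ja_i(\pi_j)\le1$ for all $i$, and we may set $z_{j\pi_j}=1$.
\end{proof}

By Lemma~\ref{lem:solve}, we can compute a near-optimal solution $z$ supported on polynomially many efficiently executable policies.

\paragraph{A challenge.} It is tempting to activate each buyer with probability $\lambda$ and run the sampled policies on the real items. However, the LP controls competition only on average over histories.

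\begin{example}
Suppose every buyer requests item $2$ exactly when item $1$ has a particular type of probability $1/n$. The LP constraints hold. Yet whenever an active buyer requests item $2$, so do $\lambda(n-1)$ others in expectation.
\end{example}

\subsection{Decoupling the buyers}

Consider the following \emph{ideal process}. Independently, each buyer $j$ draws a policy and a private sequence of \emph{virtual types} $\tau_{j1},\dots,\tau_{jT}$. The policy is $\pi$ with probability $\lambda z_{j\pi}$, and otherwise accepts nothing. The sequence has the same distribution as the real one. We call the policy and the sequence together the \emph{trajectory} of $j$. Running the policy on the sequence gives acceptance sets $A_{jt}$ and a sequence $S_j$ of requests. Since $\tau_{kt}$ is independent of $A_{kt}$, the LP constraints imply that for all $i\in I_t$,
\begin{equation}\label{eq:load}
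\sum_k\Pr[i\in A_{kt}]\le\lambda,\qquad\sum_k\Pr[\tau_{kt}\in A_{kt}]\le\lambda.
\end{equation}

Conflicts are resolved by positive integer \emph{scores} $s_j(i)$. The scores of types in $I_t$ may depend on the policies, on virtual types of earlier rounds, and on extra randomness that is independent of the trajectories. The \emph{competition} that $j$ faces for $i\in I_t$ is
\begin{equation}\label{eq:comp}
X_j(i)=\max\Big(\{0\}\cup\{s_k(i):k\ne j,\ i\in A_{kt}\}\cup\{s_k(\tau_{kt}):k\ne j,\ \tau_{kt}\in A_{kt}\}\Big).
\end{equation}
Buyer $j$ \emph{wins} round $t$ if $\tau_{jt}\in A_{jt}$ and $s_j(\tau_{jt})>X_j(\tau_{jt})$. Thus a winner must beat both the buyers who would have accepted its type and the buyers who actually request something. Because of the latter, each round has at most one winner. Because of the former, the process can be implemented with the real items, as we now show.

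\begin{lemma}[Decoupling Lemma]\label{lem:decouple}
There is an online procedure that, on seeing the real type of item $t$, generates $\tau_{1t},\dots,\tau_{nt}$ so that
\begin{enumerate}[label=(\alph*),nosep]
\item the trajectories and scores have exactly the joint distribution of the ideal process, and
\item whenever $j$ wins round $t$, the real item has type $\tau_{jt}$.
\end{enumerate}
In each round it samples at most two vectors of virtual types in expectation.
\end{lemma}

\begin{proof}
Condition on the policies, the extra randomness, and everything that happened before round $t$. This fixes the acceptance sets and scores of round $t$. Say that $j$ \emph{owns} $i\in I_t$ if $i\in A_{jt}$, and $s_j(i)>s_k(i)$ for all $k\ne j$ with $i\in A_{kt}$. A type has at most one owner, and a winner owns the type it requests. Let $\mu(\omega)=\prod_jq_{\omega_j}$ be the product distribution on vectors $\omega\in I_t^n$. On seeing the real type $i$, do the following.
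\begin{enumerate}[nosep]
\item If $i$ has an owner $j$, set $\omega_j=i$ and draw the other coordinates independently from $q$. If $j$ wins under $\omega$, output $\omega$ and stop.
\item Otherwise, draw fresh vectors from $\mu$ until one has no winner, and output that vector.
\end{enumerate}
Property (b) holds by construction.

Take a vector $\omega$ under which some $j$ wins. Then $j$ owns $\omega_j$. So $\omega$ is output exactly when the real type is $\omega_j$ and the first step draws the other coordinates of $\omega$. This has probability $\mu(\omega)$. It follows that the second step is reached with probability exactly $p:=\mu(\text{no winner})$. If $p>0$, each vector $\omega$ without a winner is then output with overall probability $p\cdot\mu(\omega)/p=\mu(\omega)$, and the second step uses $p\cdot(1/p)=1$ sample in overall expectation.

The output thus has distribution $\mu$ conditioned on any past. Induction on $t$ gives (a).
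\end{proof}

\subsection{Completing the analysis}

In Algorithm~\ref{alg:online}, each policy sees only its own virtual types. In particular, it carries on as if all its requests had been granted. The Funding Lemma decides which of the items won can really be kept.

\begin{algorithm}[ht]
\caption{Online rounding with activation probability $\lambda$}\label{alg:online}
\begin{algorithmic}[1]
\State Compute a near-optimal solution $z$ of \eqref{lp:policy}, and draw the buyers' policies.
\State Draw a uniformly random permutation $\sigma$ of $[n]$, and set $s_j(i)=\sigma(j)$ for all $i,j$.
\For{$t=1,\dots,T$}
\State Observe item $t$, and generate $\tau_{1t},\dots,\tau_{nt}$ by Lemma~\ref{lem:decouple}.
\If{some buyer $j$ wins round $t$}
\State Allocate the item to $j$ if rule $F$, applied to the requests and wins of $j$, keeps it.\label{line:onfund}
\Else
\State Allocate the item along its most valuable $P$-edge, if it has one.\label{line:ongreedy}
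\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
All prefixes of $S_j$ are feasible, and each item won by $j$ has the type that $j$ requested. By Lemma~\ref{lem:fund}(a,b), Line~\ref{line:onfund} can be executed online and keeps $j$ $\eps$-feasible at all times. Line~\ref{line:ongreedy} adds only $P$-edges.

Split the value of $z$ as $P+N$, and define $g_i$, as in \S\ref{sec:offline}. Policy $\pi$ requests $i$ with probability $q_ia_i(\pi)$, so $P\le\sum_iq_ig_i$. For $i\in I_t$, Lemma~\ref{lem:decouple} and~\eqref{eq:load} give
\[
\Pr[\text{item $t$ has type $i$ and round $t$ has a winner}]\le\sum_j\Pr[\tau_{jt}=i\text{ and }i\in A_{jt}]\le\lambda q_i.
\]
Hence Line~\ref{line:ongreedy} earns at least $(1-\lambda)\sum_iq_ig_i\ge(1-\lambda)P$ in expectation.

Now condition on the entire trajectory of $j$, and suppose that $j$ requests $i$ in round $t$. By Lemma~\ref{lem:decouple}(a), this conditioning affects neither $\sigma$ nor the other trajectories. So $j$ loses the request with probability at most
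\[
\sum_{k\ne j}\Pr[\sigma(k)>\sigma(j)]\cdot\big(\Pr[i\in A_{kt}]+\Pr[\tau_{kt}\in A_{kt}]\big)\le\lambda.
\]
The requests of all buyers have expected value $\lambda P$ on $P$-edges and $\lambda N$ on $N$-edges. Applying Lemma~\ref{lem:fund} to each trajectory therefore gives~\eqref{eq:key}, this time with $\delta=\lambda$.

Take $u=\sqrt\Lambda\ge1$ and $\lambda=1/(u+3)$. The coefficients of $P$ and $N$ in~\eqref{eq:key} are $\lambda^2(6u+8)$ and $\lambda^2(u+1)$. The ratio to $P+N$ is at most
\[
\frac{(u+3)^2}{u+1}=u+5+\frac4{u+1}\le u+7.
\]
Lemmas~\ref{lem:relax} and~\ref{lem:solve} complete the proof.
\end{proof}

\subsection{Extension: adding budget constraints}\label{sec:budgets}

Suppose each buyer also has $r=O(1)$ constraints of the form $\sum_{i\in S_j}\ell_{ij}\le B_j$, with $\ell_{ij}\ge0$ and $B_j>0$. The benchmark obeys them exactly. We do not assume that the $\ell_{ij}$ are small.

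\begin{theorem}
Offline and online, there is a polynomial-time $16(1+\eta)\sqrt\Lambda$-approximation that exceeds each budget by a factor of at most $1+\eta$.
\end{theorem}

\begin{proof}
Round each $\ell_{ij}$ down to a multiple of $\eta B_j/T$, and admit into the LP only sets or policies that obey the rounded budgets. The LP remains a relaxation. It can still be solved, by adding the $(T/\eta+1)^r$ possible rounded expenditures to the state in Lemma~\ref{lem:dp}. Delete the greedy line from the algorithm. Each buyer then receives a subset of its requests, and so spends at most $(1+\eta)B_j$.

Choose $\lambda$ uniformly from $\{1/2,\,1/(4\sqrt\Lambda)\}$. Each request is lost with probability at most $\lambda$. With the first choice, $P$-edges earn at least $P/4$. With the second, $N$-edges earn at least $\lambda(1-2\lambda)N-\lambda^2\Lambda P\ge N/(8\sqrt\Lambda)-P/16$. The average is at least $(P+N)/(16\sqrt\Lambda)$.
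\end{proof}

\subsection{Extension: general valuations}

Now drop the RoS constraints, and let buyer $j$ have a monotone valuation $f_j$ on sets of types, with $f_j(\emptyset)=0$. All policies are allowed, and $V_j(\pi)$ is the expected $f_j$-value of the set of requests. Given prices $y\ge0$, a \emph{policy demand oracle} returns an efficiently executable policy maximizing $V_j(\pi)-\sum_iy_ia_i(\pi)$, together with $V_j(\pi)$ and $a(\pi)$. We assume that these numbers have bit length polynomial in the instance size. Lemmas~\ref{lem:relax}, \ref{lem:decouple} and~\ref{lem:solve} then hold unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Give each item to the winner of its round, if there is one, and let $R_j\subseteq S_j$ be the types won by $j$. In each case we choose $\lambda$ and the scores so that, conditioned on the trajectory of $j$, we have $\E[f_j(R_j)]\ge f_j(S_j)/2$. The ratio to the value of $z$ is then $2/\lambda$.

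\emph{(a) Subadditive valuations.} We adapt the recursive scores of~\cite{MNP}. Fix $\lambda<1/2$. For each buyer $j$, take an infinite tree whose root is labeled $j$, in which a node labeled $k$ has one child labeled $k'$ for every $k'\ne k$. Each non-root node $w$ carries an independent copy $(A_{wt},\tau_{wt})_t$ of the trajectory of its label. For a node $w$ and a type $i\in I_t$, the \emph{offspring} of $(w,i)$ are the pairs
\begin{itemize}[nosep]
\item $(w',i)$, for each child $w'$ of $w$ with $i\in A_{w't}$, and
\item $(w',\tau_{w't})$, for each child $w'$ of $w$ with $\tau_{w't}\in A_{w't}$.
\end{itemize}
By~\eqref{eq:load}, a pair has at most $2\lambda$ offspring in expectation. Its offspring depend only on the trajectories at the children of $w$, which are independent of whether the pair is reached from the root. So a pair has at most $1/(1-2\lambda)$ descendants in expectation, counting itself.

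Let $h(w,i)$ be $1$ plus the maximum of $h$ over the offspring of $(w,i)$, where an empty maximum is $0$. Set $s_j(i)=h(\text{root of $j$},i)$. These scores are almost surely finite. They can be computed in expected polynomial time, by sampling each trajectory when it is first needed.

Put $X'_j=s_j-1$. This vector is given by formula~\eqref{eq:comp}, applied to the trajectories and the vectors $h(w',\cdot)$ at the children $w'$ of the root. For a child labeled $k$, the vector $h(w',\cdot)$ is distributed as $s_k$ and is independent of the trajectory at $w'$. Hence $X'_j$ and $X_j$ are identically distributed. They are also independent of each other and of the trajectory of $j$.

Scores are integers, so $R_j=\{i\in S_j:X'_j(i)\ge X_j(i)\}$. Conditioned on the trajectory, the set $\{i\in S_j:X_j(i)\ge X'_j(i)\}$ has the same distribution, and the union of the two sets is $S_j$. Subadditivity gives $2\E[f_j(R_j)]\ge f_j(S_j)$. Taking $\lambda$ close to $1/2$ proves (a).

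\emph{(b) MPH-$k$.} By definition, $f_j$ is a maximum of functions $S\mapsto\sum_{H\subseteq S}w_H$, where $w_H\ge0$ and $w_H=0$ for $|H|>k$. Use the scores of Algorithm~\ref{alg:online} and $\lambda=1/(2k)$. Fix the function attaining the maximum at $S_j$. Each $H\subseteq S_j$ with $|H|\le k$ lies in $R_j$ with probability at least $1-k\lambda=1/2$.

\emph{(c) Arbitrary valuations.} Let $r=\lceil\sqrt T\rceil$ and $\lambda=1/(6r)$. A buyer's scores are $1$ until it has made $r$ requests, and $2$ in all later rounds. Buyer $j$ wins all its requests unless another buyer makes at least $r$ requests, or one of the first $r$ requests $i$ of $j$ has $X_j(i)>0$. By~\eqref{eq:load} and Markov's inequality, these events have total probability at most $\lambda T/r+2\lambda r\le1/2$.
\end{proof}

\begin{remark}
Part (c) also applies to online GenAVA with $K=\infty$ and $\eps=0$, and needs no oracle there. Use feasible policies, and stop allocating to a buyer at its first lost request. The resulting ratio $O(\sqrt T)$ has the best possible exponent, since the $n^{1-\gamma}$-hard instances of~\cite{BFG} have $O(n^2)$ items.
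\end{remark}

\appendix

\section{Online Algorithms: Approximating the Offline Optimum}\label{sec:expost}

The square root is lost if we compare with the ex-post optimum.

\begin{lemma}
If $\Lambda\ge2$, there is an instance with two i.i.d.\ items on which every $\eps$-feasible online algorithm has competitive ratio at least $\Lambda/20$.
\end{lemma}

\begin{proof}
Let $\delta=2/\Lambda$, and take $n\ge\Lambda$ buyers. With probability $1/2$ an item is a \emph{subsidy}, with cost $\delta$ and value $2\delta$ for every buyer. Otherwise it is a \emph{prize}, with value $1$ and cost $1+\delta$ for one uniformly random buyer, and no value for the others. The spread is $1+\Lambda/2\le K$.

With probability $1/4$ a subsidy is followed by a prize, and the ex-post optimum is then at least $1$. Since $\delta>\eps$, an online algorithm can allocate a prize only to a buyer who already holds a subsidy. It therefore earns at most $2\delta+1/n\le5/\Lambda$ in expectation.
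\end{proof}

For general costs this is tight, since the greedy $O(1/\eps)$-approximation of~\cite{BFG} runs online.

\section{Hardness Results}\label{sec:hard}

\subsection{Set-packing hardness}

We use the following result.

\begin{theorem}[{\cite[Sections 3 and 4]{LST}}]\label{thm:lst}
There is a constant $C_0$ such that the following holds for $k=6R$, where $R$ is any sufficiently large prime. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time algorithm, given a family of $k$-element subsets of a universe $\calX$, distinguishes between these cases:
\begin{itemize}[nosep]
\item YES: the family contains at least $|\calX|/(2k)$ disjoint sets.
\item NO: the family contains at most $C_0|\calX|/k^2$ disjoint sets.
\end{itemize}
\end{theorem}

The normalization by $|\calX|$ is read directly from their construction. It produces a $6$-ary CSP with $M$ variables and nearly $MR/6$ constraints, of which either almost all, or only an $O(1/R)$ fraction, can be satisfied. It then produces a set system with $|\calX|=MR^2$ whose largest packing has size equal to the maximum number of satisfied constraints.

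\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
By Bertrand's postulate, we can choose $k=6R=\Omega(\sqrt\Lambda)$ with $R$ prime and $k^2+2k\le\Lambda$. Create a buyer for each set. Each element is an item with cost $1$ and value $2$ for the buyers whose sets contain it. Each buyer also has a private \emph{prize} item, of value $k^2$ and cost $k^2+k$. The spread is at most $K$.

A buyer with its prize and all $k$ of its elements is feasible. With its prize and $h<k$ elements, its cost exceeds its value by $k-h\ge1>\eps(k^2+2h)$, so it is not even $\eps$-feasible. Hence the buyers who receive prizes have disjoint sets.

In the YES case $\OPT\ge k|\calX|/2$. In the NO case every $\eps$-feasible allocation has value at most $(C_0+2)|\calX|$. The gap is $\Omega(k)$. For the online claim, let the items arrive deterministically with the elements first, so that $\OPTon=\OPT$.
\end{proof}

\subsection{Max-Coverage hardness}

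We need Feige's theorem for small numbers of sets, as in~\cite{Fei98,FLT}. We include a proof of the form that we use.

\begin{lemma}\label{lem:cover}
Fix $\gamma>0$. Given an integer $k$ and a family of subsets of $\calX$, each of size $|\calX|/k$, it is NP-hard to distinguish between these cases:
\begin{itemize}[nosep]
\item YES: some $k$ of the sets partition $\calX$.
\item NO: for every $\theta\le1$, any $\theta k$ sets cover at most $(1-e^{-\theta}+\gamma)|\calX|$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi=\min\{\gamma,1\}/4$. A Label Cover instance is a bipartite graph $(U,W)$ with a map $\phi_{uw}:\Sigma_U\to\Sigma_W$ on each edge. A labeling satisfies an edge if $\phi_{uw}$ sends the label of $u$ to the label of $w$. By the PCP theorem and parallel repetition~\cite{Raz,Fei98}, it is NP-hard to tell whether all edges, or at most a $\xi^4$ fraction, can be satisfied. This holds for biregular graphs with constant degrees and alphabets.

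Let $D$ be the degree on $W$, and number the neighbors of each $w$ by $\iota_w(u)\in[D]$. Put $\calX=W\times[D]^{\Sigma_W}$ and $k=|U|$. For $u\in U$ and $a\in\Sigma_U$, define the set
\[
\{(w,x):\ w\sim u,\ x(\phi_{uw}(a))=\iota_w(u)\}.
\]
It has size $|\calX|/k$. The sets chosen by a labeling that satisfies all edges partition $\calX$.

In the NO case, a choice of $\theta k$ sets gives a list $L_u\subseteq\Sigma_U$ for each $u$, of average length $\theta\le1$. Let $y_{wb}$ be the fraction of neighbors $u$ of $w$ with $b\in\phi_{uw}(L_u)$, and let $y_w=\max_by_{wb}$. The covered fraction of $\{w\}\times[D]^{\Sigma_W}$ is $1-\prod_b(1-y_{wb})$. By biregularity, $\E_w\sum_by_{wb}\le\theta$.

At most a $\xi^2$ fraction of the lists are longer than $\xi^{-2}$. Label each $w$ by a maximizing $b$, and each $u$ by a random member of its list. This satisfies at least a $\xi^2(\E_wy_w-\xi^2)$ fraction of the edges in expectation, so $\E_wy_w\le2\xi^2$. Hence $y_w\le\xi$ for all but a $2\xi$ fraction of the $w$. For $0\le y\le\xi$ we have $1-y\ge e^{-y/(1-\xi)}$. By concavity, the covered fraction of $\calX$ is at most
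\[
2\xi+1-e^{-\theta/(1-\xi)}\le1-e^{-\theta}+4\xi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Apply Lemma~\ref{lem:cover} with $\gamma=\eps^2$. Let $s=|\calX|/k$, and take a rational $\delta=\sqrt{2\eps}+O(\eps)$. Create a buyer for each set. Each element is an item with cost $0$ and value $\delta/s$ for the buyers whose sets contain it. Each buyer has a private prize of value $1$ and cost $1+\delta$. In the YES case, the buyers of the partition can all afford their prizes, so $\OPT\ge k$.

We bound the NO case for a more generous supply. Allow any number of copies of each prize, and allow each element to be split into copies of total value at most $(1+\eps)\delta/s$. For each prize it holds, an $\eps$-feasible buyer needs elements of value at least $(\delta-\eps)/(1+\eps)$. At most $(1+\eps)\delta$ is available to it, so for small $\eps$ it holds at most one prize.

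Consider any $\theta k\le k$ buyers who hold prizes. The elements they hold lie in the union of their sets, so
\[
\theta k\cdot\frac{\delta-\eps}{1+\eps}\le(1+\eps)\,\delta k\,(1-e^{-\theta}+\eps^2).
\]
Define $\beta$ by $1-\beta=(1-\eps/\delta)/(1+\eps)^2$, so that $\beta=\delta/2+O(\eps)$. Using $1-e^{-\theta}\le\theta-\theta^2/2+\theta^3/6$, we get
\[
\theta^2/2-\theta^3/6\le\beta\theta+\eps^2.
\]
The left side is at least $\theta^2/3$, so $\theta=O(\sqrt\eps)$. In particular, fewer than $k$ buyers hold prizes, and we may take the chosen buyers to be all of them. If $\theta\ge\eps$, dividing by $\theta$ gives $\theta\le2\beta+O(\eps)$. So in all cases $\theta\le\delta+O(\eps)$.

The elements have total value at most $(1+\eps)\delta k$. Every $\eps$-feasible allocation thus has value at most $(2\delta+O(\eps))k$. The gap is $1/(2\delta+O(\eps))\ge1/\sqrt{8\eps}-O(1)$.

For i.i.d.\ arrivals, let $M$ be the number of items above, and draw $T=RM$ items uniformly from these $M$ kinds. Put $\xi=\eps/10$, and give each copy of an element the value $\delta/(s(1-2\xi)R)$. By Chernoff bounds, for some $R$ polynomial in $M$ and $1/\eps$, the following all hold with probability at least $1-\eps/T$:
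\begin{itemize}[nosep]
\item each element appears at most $(1+\xi)R$ times;
\item each element appears at least $(1-2\xi)R$ times in the first $(1-\xi)T$ rounds;
\item each prize appears in the remaining rounds.
\end{itemize}
In the YES case, allocate elements according to the partition, and allocate prizes whenever this is feasible. This shows $\OPTon\ge(1-\eps)k$. In the NO case, the first condition and $(1+\xi)/(1-2\xi)\le1+\eps$ put us within the supply analyzed above. Each item has value at most $1$, so the failure event contributes at most $\eps$. The gap is again $1/\sqrt{8\eps}-O(1)$. An online algorithm with a smaller ratio would distinguish the two cases, since polynomially many simulations estimate its expected value.
\end{proof}

\section{Deferred Proofs of Sections \ref{sec:offline} and \ref{sec:online}}\label{sec:solve}

A buyer's balance, its value minus its cost, can take exponentially many values. It cannot simply be put on a grid, since for $\eps=0$ a small error may decide whether a valuable item is affordable. We round the value function instead, in the manner of~\cite{HKL}.

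\begin{lemma}\label{lem:dp}
Given a buyer $j$ and rational prices $y\ge0$, we can compute in polynomial time a feasible, efficiently executable policy $\hat\pi$, along with $V_j(\hat\pi)$ and $a(\hat\pi)$, such that every feasible policy $\pi$ satisfies
\[
V_j(\hat\pi)-y\cdot a(\hat\pi)\ge(1-\eta)V_j(\pi)-y\cdot a(\pi).
\]
\end{lemma}

\begin{proof}
Charge $y_i/q_i$ for a request of type $i$, so that $\pi$ pays $y\cdot a(\pi)$ in expectation. Put $r_i=v_{ij}-y_i/q_i$ and $e_i=v_{ij}-c_{ij}$. Let $\ell=\lceil\log_2(2T/\eta)\rceil$ and $\theta=1-2^{1-\ell}$, so that $\theta^T\ge1-\eta$. For balances $b\ge0$, define $H_{T+1}(b)=0$ and
\[
\hat H_t(b)=\sum_{i\in I_t}q_i\max\big\{H_{t+1}(b),\ r_i+H_{t+1}(b+e_i)\big\}.
\]
The second option is available only if $(i,j)$ is an edge and $b+e_i\ge0$. Let $H_t(b)$ be $\hat H_t(b)$ rounded down to $\ell$ significant binary digits. Then $\theta\hat H_t\le H_t\le\hat H_t$.

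\emph{Size.} By induction, each $H_t$ is a nonnegative, nondecreasing, right-continuous step function. Let $B_t$ consist of $0$ and its jump points. Let $Q$ be a common denominator of the $q_i$ and $r_i$. If the values of $H_{t+1}$ are multiples of $2^{-d}$, then every positive value of $\hat H_t$ is at least $Q^{-2}2^{-d}$. So the values of $H_t$ are multiples of $2^{-d'}$, with $d'\le d+2\log_2Q+\ell+1$. All values are also at most $T\max_iv_{ij}$. Thus only polynomially many binary exponents occur, each with at most $2^\ell$ values, and $|B_t|$ is polynomial. Every point of $B_t$ has the form $b'$ or $b'-e_i$ with $b'\in B_{t+1}$, so these points have polynomial bit length. We can therefore compute all the $H_t$ in polynomial time.

\emph{The policy.} In round $t$, policy $\hat\pi$ holds a nominal balance $b\in B_t$, initially $0$. It accepts the types for which the second option is available and strictly better. It then updates $b$, adding $e_i$ if it requested $i$, and rounds the result down to $B_{t+1}$. The nominal balance never exceeds the true one, so $\hat\pi$ is feasible. Rounding down to $B_{t+1}$ does not change $H_{t+1}$. By backward induction, the expected value minus payment of $\hat\pi$ from $(t,b)$ onward is at least $H_t(b)$. Since $\hat\pi$ has polynomially many states, we can compute $V_j(\hat\pi)$ and $a(\hat\pi)$ exactly.

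\emph{The guarantee.} Consider a feasible policy after some history, with balance $b$ at the start of round $t$. Let $G$ and $Y$ be its expected future value and payment. We claim that $H_t(b)\ge\theta^{T-t+1}G-Y$. Each of its decisions in round $t$ is an available option, so backward induction gives $\hat H_t(b)\ge\theta^{T-t}G-Y$. As $Y\ge0$, we get $H_t(b)\ge\theta\hat H_t(b)\ge\theta^{T-t+1}G-Y$. Taking $t=1$ and $b=0$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:solve}
For both \eqref{lp:policy} and \eqref{lp:config}, a solution of polynomial support within a factor $1+\eta$ of optimal can be computed in polynomial time.
\end{lemma}

\begin{proof}
We use the ellipsoid method with approximate separation~\cite{GLS,FGMS}. Let $Z$ be the value of \eqref{lp:policy}. Its dual minimizes $\sum_ju_j+\sum_iy_i$ over $u,y\ge0$, subject to $u_j+y\cdot a(\pi)\ge V_j(\pi)$ for all $j$ and $\pi$. All coefficients have polynomial bit length. In particular, $Z$ is either $0$ or lies in $[2^{-p},2^p]$ for a polynomial $p$.

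For a guess $B$, run the ellipsoid method on the dual constraints together with $\sum_ju_j+\sum_iy_i\le B$. At a nonnegative point satisfying this last constraint, apply Lemma~\ref{lem:dp} to each buyer, and cut with any returned policy whose constraint is violated. If there is none, then $(u,y)/(1-\eta)$ is dual feasible, and so $B\ge(1-\eta)Z$.

Hence, when $B<(1-\eta)Z$, the run ends with polynomially many constraints that make the system infeasible. By duality, the primal restricted to the corresponding policies has value more than $B$. Try all powers of $1+\eta$ in $[2^{-p-2},2^p]$ as guesses, pool the policies found, and solve the restricted primal. Its value is at least $(1-\eta)Z/(1+\eta)$, and rescaling $\eta$ gives the claim.

For \eqref{lp:config}, apply Lemma~\ref{lem:dp} to the deterministic sequence that lists the $P$-edges of $j$ first. The sets requested by feasible policies on this sequence are exactly the feasible sets for $j$, so the same argument applies.
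\end{proof}

\end{document}
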